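\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\1}{\mathbf 1}
\renewcommand{\a}{\alpha}
\newcommand{\ex}{\mathrm e}
\newcommand{\bA}{\mathbf A}
\newcommand{\bJ}{\mathbf J}
\newcommand{\bL}{\mathbf L}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bR}{\mathbf R}
\newcommand{\bS}{\mathbf S}
\newcommand{\bW}{\mathbf W}
\newcommand{\bX}{\mathbf X}
\newcommand{\bb}{\mathbf b}
\newcommand{\bu}{\mathbf u}
\newcommand{\bx}{\mathbf x}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\bTh}{\boldsymbol\Theta}
\newcommand{\std}{\stackrel{d}{\rightarrow}}

\begin{document}
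\title[Moments of self-normalized limits]{A short proof of the moment
criterion for limits of self-normalized sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Under weak dependence, the partial sums of a regularly varying stationary
sequence with index $\a\in(0,2)\setminus\{1\}$ converge in law when divided by
the maximum or by the $\ell^p$-modulus of the sample. Matsui, Mikosch and
Wintenberger related certain integer moments of the limit to those of a
normalized sum over one extremal cluster. We give a short proof of their
theorem, based on an identity that expresses the moments of the limit through
those of a L\'evy process. The proof also shows that their condition is
necessary and sufficient for every real order $q>\a$ and every $p\in(\a,\infty]$.
\end{abstract}

\maketitle
\noindent{\em MSC2020 subject classifications:} Primary 60F05; Secondary 60E07,
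60G51, 60G70.

\section{Introduction}
Dividing a heavy-tailed sum by a norm of its own summands removes the unknown
scale, and it usually makes the tails of the limit much lighter. If extremes
come in clusters, the second benefit can be partly lost. This note gives an
elementary way of deciding which moments the limit has.

\subsection{Self-normalized sums with infinite variance}
Let $(\bX_j)_{j\in\Z}$ be a strictly stationary sequence in $\R^d$. We suppose
that it is {\em regularly varying} with index $\a$ and {\em spectral tail
process} $\bTh=(\bTh_j)$; see Davis and Hsing \cite{DH}, Basrak and Segers
\cite{BS}. That is, as $x\to\infty$, the finite-dimensional laws of $(\bX_j/x)$
given $|\bX_0|>x$ converge to those of $Y\bTh$, where $Y$ is independent of
$\bTh$ and $\P(Y>y)=y^{-\a}$, $y\ge1$. Put
\[
\bS_n=\sum_{j=1}^n\bX_j,\qquad
\gamma_{n,p}=\Big(\sum_{j=1}^n|\bX_j|^p\Big)^{1/p},\qquad
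\gamma_{n,\infty}=\max_{1\le j\le n}|\bX_j|.
\]
For $\a\in(0,2)\setminus\{1\}$ and $p\in(\a,\infty]$, and under the conditions
of Section~\ref{sec:prelim}, Matsui et al.\ \cite{MMW25} showed that
$\bS_n/\gamma_{n,p}$ has a distributional limit $\bR_{\a,p}$. In the iid case
these limit ratios go back to Darling \cite{Darling} and Logan et al.\
\cite{LMRS}, and all their moments are finite.

\subsection{Moments of the limit ratios}
In the dependent case the moments are governed by a normalized cluster sum
$\bW^{(p)}$, defined in \eqref{eq:Wp} below. The main result of Matsui et al.\
\cite[Theorem~3.1]{MMW26} is the implication
\begin{equation}\label{eq:old}
\E[|\bW^{(p)}|^m]<\infty\quad\Longrightarrow\quad\E[|\bR_{\a,p}|^m]<\infty
\end{equation}
for integers $m\ge1$ if $\a<1$ and for even $m\ge2$ if $\a>1$, together with the
converse for $p=\infty$.

The proof in \cite{MMW26}, the only one known to us, begins with a Poisson
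series representation of the limits, which is derived from an auxiliary limit
theorem. The limit ratio is then dominated by a ratio with a maximum in the
denominator. By \cite[Corollary~4.1]{MMW25} the transform of the latter is a
quotient of two functions, and its derivatives are analyzed by induction. This
is done with Laplace transforms for $\a<1$ and again with characteristic
functions for $\a>1$.

\subsection{Goals of this paper}
We prove that \eqref{eq:old} is an equivalence for all real orders greater than
$\a$ and all $p\in(\a,\infty]$, without using any of these steps. The point is
that the joint transform of numerator and denominator is, up to a factor
$\ex^{-ct}$, the characteristic function of a L\'evy process $(\bL_t)$ at a time
$t$ determined by the scale. Integrating over the scale gives
\[
\E[|\bR_{\a,p}|^q]=\mathrm{const}\int_0^\infty\ex^{-ct}\,\E[|\bL_t|^q]\,\frac{dt}t,
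\]
and the right-hand side is finite exactly when the large jumps of $(\bL_t)$ have
a $q$th moment. One argument covers all $\a$, $p$ and $d$.

The ingredients have a history. Negative powers of a normalizer were written as
gamma integrals by Fuchs et al.\ \cite{FJT} and Albrecher and Teugels \cite{AT}.
Closest to our approach is Section~5 of \cite{MMW26}, where this device is
combined with derivatives of the joint transform to compute even moments for
$p=2$. L\'evy processes evaluated at gamma times appear in connection with
stable ratios in Pitman and Yor \cite[Proposition~21]{PY} and Ipsen et al.\
\cite[Corollary~2.1]{IKM}. For finite $p$ our process is tempered stable in the
sense of Rosi\'nski \cite{Ros} ($p=1$) and Grabchak \cite{Gra}, who determined
its moments at a fixed time by the computation \eqref{eq:G} below.
Lemma~\ref{lem:levy} is a time-integrated form of the classical moment
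criterion in Sato \cite[Theorem~25.3]{Sato} and uses the same splitting of the
jumps. None of these results is assumed here: we rely only on the limit theorem
that defines $\bR_{\a,p}$ and on the L\'evy--Khintchine formula.

Section~\ref{sec:prelim} recalls that limit theorem.
Section~\ref{sec:main} contains the main result and its complete proof. In
Section~\ref{sec:formula} we obtain the values of the integer moments as a
by-product.

\section{Preliminaries}\label{sec:prelim}
From now on $\a\in(0,2)\setminus\{1\}$, $p\in(\a,\infty]$, and
$\E[\bX_0]=\mathbf 0$ if $\a>1$. Let $(a_n)$ satisfy $n\,\P(|\bX_0|>a_n)\to1$.
We read $1/\infty$ as $0$ and write
\[
\delta=\1_{(1,2)}(\a),\qquad \mu(dy)=\a\,y^{-\a-1}\,dy,\quad y>0.
\]
When $p=\infty$, all terms involving $\lambda$ in this section are to be omitted.

\subsection{Mixing and anti-clustering conditions}
These conditions enter only through Theorem~\ref{thm:joint}. They refer to
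integers $r_n\to\infty$ with $k_n=[n/r_n]\to\infty$. For $\bu\in\R^d$, $x>0$ and
$\lambda\ge0$ set
\[
\Phi_{n,r}=\E\big[\exp\big(i\,a_n^{-1}\bu^\top\bS_r-\lambda\,a_n^{-p}\gamma_{r,p}^p\big)\,
\1(\gamma_{r,\infty}\le a_nx)\big].
\]
The {\bf mixing condition} is that, for all such $\bu,x,\lambda$,
\begin{equation}\label{eq:mix}
\Phi_{n,n}-(\Phi_{n,r_n})^{k_n}\to0,\qquad n\to\infty,
\end{equation}
and the {\bf anti-clustering condition} is
\begin{equation}\label{eq:ac}
\lim_{l\to\infty}\limsup_{n\to\infty}\;n\sum_{j=l}^{r_n}
\E\big[(|\bX_j/a_n|\wedge1)\,(|\bX_0/a_n|\wedge1)\big]=0.
\end{equation}

\subsection{Joint convergence of sums, maxima and moduli}
Under these conditions $\|\bTh\|_\a<\infty$ a.s., where $\|\cdot\|_r$ is the
$\ell^r$-modulus of a sequence; see \cite[Section~6.2]{MW}. The {\em spectral
cluster process} and its sum are
\[
\bQ=\bTh/\|\bTh\|_\a,\qquad \bW=\sum_{j\in\Z}\bQ_j.
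\]
We have $0<\|\bQ\|_p\le1$ and $\E[|\bW|^\a]\le\E[\|\bQ\|_1^\a]<\infty$. The last
bound is obvious for $\a<1$ and is \cite[Lemma~9.1.7]{MW} for $\a>1$.

\begin{theorem}[Matsui et al.\ {\cite[Section~3]{MMW25}}]\label{thm:joint}
If \eqref{eq:mix} and \eqref{eq:ac} hold, then
$a_n^{-1}(\bS_n,\gamma_{n,\infty},\gamma_{n,p})\std
(\bxi_\a,\zeta_{\a,\infty},\zeta_{\a,p})$. The last two components are a.s.\
positive, and for $\bu\in\R^d$, $x\in(0,\infty]$, $\lambda\ge0$,
\begin{multline}\label{eq:transform}
\E\big[\ex^{i\bu^\top\bxi_\a-\lambda\zeta_{\a,p}^p}\,\1(\zeta_{\a,\infty}\le x)\big]\\
=\exp\Big(\int_0^\infty\E\big[\ex^{iy\bu^\top\bW-\lambda y^p\|\bQ\|_p^p}\,
\1(y\|\bQ\|_\infty\le x)-1-i\delta y\,\bu^\top\bW\big]\,\mu(dy)\Big).
\end{multline}
\end{theorem}

The limit ratio is $\bR_{\a,p}=\bxi_\a/\zeta_{\a,p}$. As in \cite{MMW26}, the
normalized cluster sum $\bW^{(p)}$ is a random vector with law
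\begin{equation}\label{eq:Wp}
\P(\bW^{(p)}\in\cdot)=
\frac{\E\big[\|\bQ\|_p^\a\,\1(\bW/\|\bQ\|_p\in\cdot)\big]}{\E[\|\bQ\|_p^\a]}.
\end{equation}
In particular, $\E[|\bW^{(p)}|^\a]=\E[|\bW|^\a]/\E[\|\bQ\|_p^\a]<\infty$.

\section{A criterion for finite moments of $\bR_{\a,p}$}\label{sec:main}
All the integers $m$ admitted in \eqref{eq:old} exceed $\a$. The following
result therefore contains all three parts of \cite[Theorem~3.1]{MMW26}.

\begin{theorem}\label{thm:main}
Assume the conditions of Theorem~\ref{thm:joint}, with $p\in(\a,\infty]$. For
every real $q>\a$,
\[
\E[|\bR_{\a,p}|^q]<\infty\quad\text{if and only if}\quad\E[|\bW^{(p)}|^q]<\infty.
\]
\end{theorem}

We first define the L\'evy process used in the proof. For $z>0$ let
\[
h(z)=\ex^{-z^p}\quad\text{if }p<\infty,\qquad h(z)=\1(z\le1)\quad\text{if }p=\infty.
\]
Since $p>\a$, the constant $c=\int_0^\infty(1-h(z))\,\mu(dz)$ lies in
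$(0,\infty)$. Let $\bb=-\E[\bW^{(p)}]\int_0^\infty z\,(1-h(z))\,\mu(dz)$ if
$\a>1$, in which case both factors are finite, and $\bb=\mathbf 0$ if $\a<1$.
For Borel sets $B\subset\R^d\setminus\{\mathbf 0\}$ and $\bu\in\R^d$ put
\begin{align*}
\nu(B)&=\int_0^\infty\P(z\bW^{(p)}\in B)\,h(z)\,\mu(dz),\\
\psi(\bu)&=i\bu^\top\bb+\int\big(\ex^{i\bu^\top\bx}-1-i\delta\,\bu^\top\bx\big)\,\nu(d\bx).
\end{align*}
As $h\le1$, we have $\nu(|\bx|>r)\le r^{-\a}\,\E[|\bW^{(p)}|^\a]$ for $r>0$.
Hence $\nu$ is a L\'evy measure, the last integral converges absolutely, and
there is a L\'evy process $(\bL_t)$ with
$\E[\ex^{i\bu^\top\bL_t}]=\ex^{t\psi(\bu)}$.

\begin{lemma}\label{lem:identity}
Let $q>0$ and let $f:\R^d\to[0,\infty)$ be a Borel function with
$f(s\bx)=s^qf(\bx)$ for all $s>0$. Then, as an identity in $[0,\infty]$,
\begin{equation}\label{eq:identity}
\E[f(\bR_{\a,p})]=\frac{q}{\a\,\Gamma(1+q/p)}
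\int_0^\infty\ex^{-ct}\,\E[f(\bL_t)]\,\frac{dt}t.
\end{equation}
\end{lemma}

\begin{proof}
Fix $s>0$ and put $t=s^\a\,\E[\|\bQ\|_p^\a]$. Apply \eqref{eq:transform} at
$s\bu$, with $(x,\lambda)=(\infty,s^p)$ if $p<\infty$ and with $x=1/s$ if
$p=\infty$. The substitution $z=sy\|\bQ\|_p$ and \eqref{eq:Wp} give
\begin{align*}
&\E\big[\ex^{is\bu^\top\bxi_\a}\,h(s\zeta_{\a,p})\big]\\
&\quad=\exp\Big(\E\int_0^\infty\big(\ex^{isy\bu^\top\bW}h(sy\|\bQ\|_p)
-1-i\delta sy\,\bu^\top\bW\big)\,\mu(dy)\Big)\\
&\quad=\exp\Big(t\,\E\int_0^\infty\big(\ex^{iz\bu^\top\bW^{(p)}}h(z)
-1-i\delta z\,\bu^\top\bW^{(p)}\big)\,\mu(dz)\Big)\\
&\quad=\ex^{-ct}\,\ex^{t\psi(\bu)}.
\end{align*}
Fubini's theorem applies in the first step: for $a\in\R$ and $v\in[0,1]$ we have
$|\ex^{ia}v-1-i\delta a|\le|\ex^{ia}-1-i\delta a|+(1-v)$, so by scaling the
modulus of the integrand has $\mu$-integral at most
$\mathrm{const}\,(|\bW|^\a+1)$. The last step is the decomposition
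\[
\ex^{ia}v-1-i\delta a=(\ex^{ia}-1-i\delta a)\,v-i\delta a\,(1-v)-(1-v),
\]
whose three terms produce the $\nu$-integral, $i\bu^\top\bb$ and $-c$.

A finite measure on $\R^d$ is determined by its Fourier transform. Therefore
\[
\E\big[f(s\bxi_\a)\,h(s\zeta_{\a,p})\big]=\ex^{-ct}\,\E[f(\bL_t)].
\]
Integrate this against $ds/s=dt/(\a t)$. Then \eqref{eq:identity} follows from
Tonelli's theorem, the homogeneity of $f$ and the formula
\[
\int_0^\infty s^{q-1}h(s\zeta)\,ds=\zeta^{-q}\,\Gamma(1+q/p)/q,\qquad\zeta>0.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:levy}
For every $q>0$,
\[
\int_0^\infty\ex^{-ct}\,\E[|\bL_t|^q]\,\frac{dt}t<\infty
\quad\text{if and only if}\quad\int_{|\bx|>1}|\bx|^q\,\nu(d\bx)<\infty.
\]
\end{lemma}

\begin{proof}
Splitting the integral in $\psi$ at $|\bx|=1$, we may write
\[
\bL_t\stackrel d=\bA_t+\bJ_1+\dots+\bJ_{N_t}
\]
with $\bA_t,N_t,\bJ_1,\bJ_2,\dots$ independent. Here $(\bA_t)$ is a L\'evy
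process whose L\'evy measure is carried by the unit ball, $(N_t)$ is a Poisson
process of rate $\rho=\nu(|\bx|>1)$, and each $\bJ_j$ has law
$\rho^{-1}\1(|\bx|>1)\,\nu(d\bx)$. (If $\rho=0$, take $\bJ_j=\mathbf 0$.) The
condition on $\nu$ says that $\E[|\bJ_1|^q]<\infty$.

If $\E[|\bJ_1|^q]=\infty$, then $\E[|\bx+\bJ_1|^q]=\infty$ for each fixed $\bx$.
By independence,
\[
\E[|\bL_t|^q]\ge\P(N_t=1)\,\E[|\bA_t+\bJ_1|^q]=\infty\qquad\text{for all }t>0.
\]

Now let $\E[|\bJ_1|^q]<\infty$ and choose an even integer $k\ge q+1$. A
L\'evy--Khintchine exponent whose L\'evy measure has bounded support is
infinitely differentiable. So the cumulants of $N_t$ and of each coordinate of
$\bA_t$ are finite and proportional to $t$. Their $k$th moments are thus
polynomials in $t$ of degree at most $k$ without constant term, whence
$\E[|\bA_t|^k]+\E[N_t^k]\le C\,(t+t^k)$. Since
$|\bJ_1+\dots+\bJ_n|^q\le n^q\sum_{j\le n}|\bJ_j|^q$ and $N_t^{q+1}\le N_t^k$,
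\begin{equation}\label{eq:bound}
\E[|\bL_t|^q]\le2^q\Big(\big(\E[|\bA_t|^k]\big)^{q/k}
+\E[N_t^k]\,\E[|\bJ_1|^q]\Big)\le C'\,(t^{q/k}+t^k)
\end{equation}
for all $t>0$. This bound is integrable against $\ex^{-ct}\,dt/t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:identity} with $f(\bx)=|\bx|^q$ and Lemma~\ref{lem:levy},
$\E[|\bR_{\a,p}|^q]$ is finite if and only if
\begin{equation}\label{eq:G}
\int_{|\bx|>1}|\bx|^q\,\nu(d\bx)=\E\big[|\bW^{(p)}|^q\,G(|\bW^{(p)}|)\big]
\end{equation}
is finite, where $G(w)=\int_{1/w}^\infty z^q\,h(z)\,\mu(dz)$ and $G(0)=0$. The
function $G$ is bounded because $q>\a$, and $G(w)\ge G(2)>0$ for $w\ge2$. Hence
\eqref{eq:G} is finite if and only if $\E[|\bW^{(p)}|^q]<\infty$.
\end{proof}

\begin{remark}
The assumption $q>\a$ served only to bound $G$, so \eqref{eq:G} settles the
remaining orders too. For $0<q<\a$ we have $G(w)\le\a\,w^{\a-q}/(\a-q)$, and
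$\E[|\bR_{\a,p}|^q]$ is always finite. For $q=\a$ we have $G(w)\sim\a\log w$ as
$w\to\infty$, and $\E[|\bR_{\a,p}|^\a]<\infty$ if and only if
$\E[|\bW^{(p)}|^\a\log^+|\bW^{(p)}|]<\infty$.
\end{remark}

\section{Explicit formulas for integer moments}\label{sec:formula}
This section is not needed for Theorem~\ref{thm:main}. We take $d=1$ and drop
the boldface. For $p=2$ and $\a>1$ the even moments of the limit ratio were
computed in \cite[Proposition~5.1]{MMW26}. Lemma~\ref{lem:identity} gives the
general formula.

\begin{proposition}
Assume the conditions of Theorem~\ref{thm:joint}. Let $m>\a$ be an integer with
$\E[|W^{(p)}|^m]<\infty$, and set
\[
\beta_j=\frac{\a}{j-\a}\,\frac{\Gamma(1+(j-\a)/p)}{\Gamma(1-\a/p)}\,
\E[(W^{(p)})^j],\qquad1\le j\le m.
\]
Then
\begin{equation}\label{eq:formula}
\E[R_{\a,p}^m]=\frac{m\cdot m!}{\a\,\Gamma(1+m/p)}\sum_{k=1}^m\frac{B_{m,k}}k,
\qquad
B_{m,k}=\sum_{\substack{j_1+\dots+j_k=m\\ j_1,\dots,j_k\ge1}}\;
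\prod_{l=1}^k\frac{\beta_{j_l}}{j_l!}.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:bound}, $\E[|L_t|^m]<\infty$. The $j$th cumulant of $L_1$,
$j\le m$, equals $b$ if $j=1<\a$, and otherwise it equals
$\int x^j\,\nu(dx)=\E[(W^{(p)})^j]\int_0^\infty z^jh(z)\,\mu(dz)$. The gamma
integrals
\begin{align*}
\int_0^\infty z^{a-1}h(z)\,dz&=\Gamma(1+a/p)/a,&&a>0,\\
\int_0^\infty z^{-a-1}(1-h(z))\,dz&=\Gamma(1-a/p)/a,&&0<a<p,
\end{align*}
show that $c=\Gamma(1-\a/p)$ and that this cumulant is $c\,\beta_j$ in both
cases. The moment-cumulant relation now reads
$\E[L_t^m]=m!\sum_{k=1}^mB_{m,k}\,(ct)^k/k!$. Apply \eqref{eq:identity} to the
positive and negative parts of $x^m$. Both results are finite by
Theorem~\ref{thm:main}. Subtracting them and using
$\int_0^\infty\ex^{-ct}(ct)^k\,dt/t=(k-1)!$, we obtain \eqref{eq:formula}.
\end{proof}

\begin{remark}
For a symmetric iid sequence, $W^{(2)}$ is a symmetric random sign. For $p=2$
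and $m=2,4,6$, formula \eqref{eq:formula} then gives $1$, $1+\a$ and
$1+3\a+2\a^2$, the values found in \cite{LMRS} and \cite{MMW26}.
\end{remark}

\end{document}
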